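\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pp}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\T}{\vec{T}}
\newcommand{\pc}{\vec{p}_c}
\newcommand{\0}{{\bf 0}}
\newcommand{\vx}[2]{\langle #1,#2\rangle}
\title{A short proof that the directed time constant vanishes only on the percolation cone
\footnotetext{AMS classification: 60K35.}
\footnotetext{Key words and phrases: directed first passage percolation, oriented percolation, right edge, time constant.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Give the edges of ${\bf Z}^2$ independent passage times with distribution $F$, and let $\vec\mu_F(\theta)$ be the time constant for northeast paths in the direction $\theta\in[0,\pi/2]$. Zhang (2009) determined the zeros of $\vec\mu_F$ in terms of the oriented percolation threshold $\pc$:

(1) For $F(0)<\pc$, there are none.

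(2) For $F(0)=\pc$, the only zero is $\pi/4$.

(3) For $F(0)>\pc$, the zeros are the directions of the closed percolation cone. On that cone, each moment of the passage time is bounded, provided that the same moment of $F$ is finite.

We give a short proof of this theorem, including its exponential bounds. One submultiplicative inequality replaces both of the original renormalization arguments, and an elementary stopping argument replaces the central limit theorem for the right edge.
\end{abstract}

\section{Introduction of the model and results.}

Let the edges $e$ of ${\bf Z}^2$ carry independent non-negative {\em passage times} $t(e)$ with distribution $F$, and put $p=F(0)$. A {\em NE path} is a path that takes only north and east steps. We write $\T(u,v)$ for the minimum of $\sum_{e\in\gamma}t(e)$ over the NE paths $\gamma$ from $u$ to $v$. A point with polar coordinates $(r,\theta)$, $0\le\theta\le\pi/2$, is identified with a nearest vertex. When $\E t(e)<\infty$, subadditivity gives the {\em time constant} (see Martin (2004))
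\[
\vec\mu_F(\theta)=\lim_{r\to\infty}\frac{\T(\0,(r,\theta))}{r}\qquad\mbox{a.s. and in }L_1. \tag{1.1}
\]

For undirected paths, the time constant is zero in all directions or in none, according to whether $p$ reaches the bond percolation threshold (Kesten (1986)). Zhang (2009) showed that for NE paths the answer depends on the direction. His result is stated in the language of oriented percolation, which we now recall.

Call $e$ {\em open} if $t(e)=0$ and {\em closed} otherwise, and write $u\to v$ if an open NE path leads from $u$ to $v$. Let $\rho=\rho(p)$ be the probability that an infinite open NE path starts at $\0$, and let $\pc=\inf\{p:\rho(p)>0\}$. Counting paths gives $\pc\ge1/2$. We denote the vertex $(u_1,u_2)$ by $\vx xn$, where $x=u_1-u_2$ and $n=u_1+u_2$, and call $n$ its {\em level}. Thus $x+n$ is even, and NE steps lead from $\vx xn$ to $\vx{x\pm1}{n+1}$. The {\em right edge} and its speed are
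\[
R_n=\sup\{x:\vx y0\to\vx xn\mbox{ for some }y\le0\},\qquad
\alpha_p=\lim_{n\to\infty}\frac{\E R_n}{n},
\]
with $\alpha_0=-\infty$. Like Zhang, we start from the classical fact (Durrett (1984)) that
\[
\alpha_{\pc}=0. \tag{1.2}
\]
It follows that $\alpha_p<0$ for $p<\pc$ and $0<\alpha_p\le1$ for $p>\pc$; see Lemma 1. For $p\ge\pc$, the {\em percolation cone} is the region $|x|\le\alpha_pn$. In polar coordinates it is $\theta_p^-\le\theta\le\theta_p^+$, where
\[
\theta_p^\pm=\pi/4\pm\arctan\alpha_p.
\]
(The formula for these angles that Zhang quotes from Marchand (2002) is normalized for the speed $\alpha_p/\sqrt2$, measured on a lattice with unit edges.)

\medskip
{\bf 1.1. Supercritical phase.} The passage time stays bounded on the closed cone and grows linearly off it.

\medskip
{\bf Theorem 1.} {\em Suppose that $p>\pc$, $m\ge1$ and $\E t(e)^m<\infty$. There is $C=C(F,m)$ such that, for all $r$ and all $\theta\in[\theta_p^-,\theta_p^+]$,}
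\[
\E\T(\0,(r,\theta))^m\le C.
\]

{\bf Theorem 2.} {\em Suppose that $p\ge\pc$ and $\theta\notin[\theta_p^-,\theta_p^+]$. There are positive $\delta,C_1,C_2$, depending on $F$ and $\theta$, such that for all $r$,}
\[
\Pp[\T(\0,(r,\theta))\le\delta r]\le C_1\exp(-C_2r). \tag{1.3}
\]

By (1.1), the bound (1.3) forces $\vec\mu_F(\theta)\ge\delta$. Combining this with Theorem 1 for $m=1$, we obtain:

\medskip
{\bf Corollary 3.} {\em If $p>\pc$ and $\E t(e)<\infty$, then the zero set of $\vec\mu_F$ is $[\theta_p^-,\theta_p^+]$.}

\medskip
{\bf 1.2. Critical phase.} At $p=\pc$ the cone is the diagonal, and Theorem 2 covers every other direction. On the diagonal we have an explicit bound.

\medskip
{\bf Theorem 4.} {\em If $p\le\pc$ and $\E t(e)<\infty$, then}
\[
\vec\mu_F(\pi/4)\le\sqrt2\,(1-p/\pc)\,\E[t(e)\mid t(e)>0].
\]

{\bf Corollary 5.} {\em If $p=\pc$ and $\E t(e)<\infty$, then $\pi/4$ is the only zero of $\vec\mu_F$.}

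\medskip
{\bf Remark 1.} Theorem 4 and Corollary 3 also show that $\vec\mu_F(\pi/4)\to0$ as $F(0)\to\pc$, along any family of distributions with bounded means. Some such bound is needed, since the time constant scales linearly with the passage times.

\medskip
{\bf 1.3. Subcritical phase.} Below $\pc$, the lower bound is uniform in the direction.

\medskip
{\bf Theorem 6.} {\em If $p<\pc$, then (1.3) holds for all $r$ and all $\theta\in[0,\pi/2]$, with constants depending only on $F$.}

\medskip
{\bf Corollary 7.} {\em If $p<\pc$ and $\E t(e)<\infty$, then $\vec\mu_F$ has no zeros.}

\medskip
{\bf Remark 2.} These statements make up the main theorem of Zhang (2009); they correspond to Theorems 1, 2, 4, 5 and 8 of the arXiv version, with their corollaries. The convergence of moments announced in his abstract is made precise by his Theorem 1, which is Theorem 1 above. We do not revisit his applications to the shape, or his separate result on the divergence of the mean on the critical diagonal.

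\medskip
{\bf 1.4. Earlier proofs and the present one.} Zhang proves the lower bounds by two block renormalizations. One rests on exponential decay of subcritical clusters. The other rests on a large deviation bound for open paths leaving the cone, together with a local modification of paths. His moment bound uses the fact that $\Pp[\0\to v]$ is bounded below on the closed cone. He quotes this from Yukich and Zhang (2006), whose argument depends on the regeneration structure and central limit theorem of Kuczek (1989). In the undirected model the same cone describes the flat edge of the limit shape (Durrett and Liggett (1981), Marchand (2002)).

We use none of these results. The only percolation results quoted in our proofs are (1.2) and the Harris and van den Berg--Kesten inequalities. Lemma 2 gives the lower bounds in all three phases at once. Lemma 3 shows directly that $\Pp[R_n\ge\alpha_pn]\ge\rho/24$, which is all that is needed on the boundary of the cone. We have not found its proof in the literature, although the first step resembles the inequality of Hoffmann-J{\o}rgensen (1974).

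The other ideas are borrowed. The material on the right edge in section 2, and the Chernoff bound for $R_n$, come from Durrett (1984). Lemma 2 is a weighted form of the finite-size criterion of Hammersley (1957); Comets and Vargas (2006) use a similar sum for directed polymers. The crossing of a forward path with a backward path in Lemma 4 is from Yukich and Zhang (2006, Lemma 3.3). Lemma 5 is the standard disjoint cutset argument, and replaces Zhang's exploration of the growing ball. It appears for critical rectangles in Spece (2026, Lemma 3), along with the conditioning that we use to prove Theorem 1. Section 5 is a shorter form of Zhang's coupling with a supercritical model; see also Junge (2019).

\section{Preliminaries.}

{\bf 2.1. Coordinates and correlation inequalities.} Let $\vx xn$ be the vertex identified with $(r,\theta)$. Then $x$ and $n$ are within $1$ of $r(\cos\theta-\sin\theta)$ and $r(\cos\theta+\sin\theta)$, respectively. Hence
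\[
|x|\le n,\qquad n\ge r-1,\qquad |x-n\tan(\pi/4-\theta)|\le2. \tag{2.1}
\]

The inequality of Harris (1960) states that $\Pp[A\cap B]\ge\Pp[A]\Pp[B]$ for events $A,B$ that are increasing in the set of open edges. We use the inequality of van den Berg and Kesten (1985) in the following form. Let $A$ be a decreasing event that depends on finitely many edges. A set of edges {\em forces} $A$ if $A$ occurs whenever these edges are all closed. Then the probability that there are $k$ disjoint sets of closed edges, each forcing $A$, is at most $\Pp[A]^k$.

\medskip
{\bf 2.2. The right edge.} Let $p>0$. Clearly $R_0=0$ and $R_{n+1}\le R_n+1$. The straight paths from $\vx{-2j}0$ to $\vx{n-2j}n$, $j\ge0$, are independently open with probability $p^n$, so $R_n$ is integrable.

Consider two NE paths between the same two levels. If one starts weakly to the left of the other and ends weakly to its right, then they share a vertex, because their horizontal distance is even and changes by at most $2$ in each step. Put
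\[
R_n^0=\sup\{x:\0\to\vx xn\}.
\]
The crossing property shows that $R_n^0=R_n$ whenever $\0$ is joined to level $n$ by an open path. By the Harris inequality,
\[
\Pp[R_n^0\ge z]\ge\rho\,\Pp[R_n\ge z]\qquad\mbox{for all real }z. \tag{2.2}
\]

Next, let $\tau$ be a bounded {\em stopping level}, meaning that $\{\tau=k\}$ is determined by the edges below level $k$. Shift the configuration so that $\vx{R_\tau}\tau$ becomes the origin, and let $\hat R_k,\hat R_k^0$ be the right edges after this shift. They are independent of $\tau$ and of the edges below level $\tau$, and they have the same joint law as $R_k,R_k^0$. On level $\tau$, the set reached from the half-line contains $R_\tau$ and lies in $(-\infty,R_\tau]$. Therefore
\[
R_\tau+\hat R_k^0\ \le\ R_{\tau+k}\ \le\ R_\tau+\hat R_k. \tag{2.3}
\]
In particular, $\E R_n$ is subadditive. So the limit defining $\alpha_p$ exists, and
\[
\alpha_p=\inf_{n\ge1}\frac{\E R_n}n. \tag{2.4}
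\]

The signs of $\alpha_p$ stated in section 1 follow from (1.2) and the next lemma of Durrett (1984). We include the proof for completeness.

\medskip
{\bf Lemma 1.} {\em If $0<p<q\le1$, then $\alpha_q\ge\alpha_p+2(q-p)$.}

\medskip
{\bf Proof.} Raise the parameter from $p$ to $q$ one level at a time, in the usual monotone coupling. It suffices to show that raising it between levels $k$ and $k+1$, where $k<n$, adds at least $2(q-p)$ to $\E R_n$. The change never lowers $R_n$. Put $y=R_k+1$. With probability $q-p$, the change opens the previously closed edge from $\vx{R_k}k$ to $\vx y{k+1}$. In that case the old set reached on level $k+1$ lies in $(-\infty,y-2]$, and the new set contains $y$. Write $R(B)$ for the rightmost position on level $n$ reached from the set $B$ on level $k+1$. Then $R_n$ gains at least
\[
\big(R(\{y\})-R((-\infty,y-2])\big)^+=R((-\infty,y])-R((-\infty,y-2]).
\]
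Given the edges below level $k+1$, this has mean $2$, by translation invariance. $\Box$

\section{Subcritical phase and outside the percolation cone.}

In this section $F$ is arbitrary.

\medskip
{\bf Lemma 2.} {\em Let $a>\alpha_p$. There are positive $\delta,C_1,C_2$, depending on $F$ and $a$, such that whenever $an\le|x|\le n$,}
\[
\Pp[\T(\0,\vx xn)\le\delta n]\le C_1\exp(-C_2n).
\]

{\bf Proof.} For $\lambda,\beta>0$, define
\[
Z_n=\sum_xe^{\lambda(x-an)}\,\E e^{-\beta\T(\0,\vx xn)},
\]
where the sum is over the $n+1$ vertices of level $n$ with $|x|\le n$. An optimal path to level $k+n$ passes through level $k$, so
\[
e^{-\beta\T(\0,\vx x{k+n})}\le\sum_ye^{-\beta\T(\0,\vx yk)}\,e^{-\beta\T(\vx yk,\vx x{k+n})},
\]
with $e^{-\infty}=0$. The two factors in each term depend on disjoint sets of edges. Taking expectations and summing over $x$ gives
\[
Z_{k+n}\le Z_kZ_n. \tag{3.1}
\]

We claim that $Z_K<1$ for some $K$, $\lambda$ and $\beta$. For fixed $K\ge1$ and $\lambda$,
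\[
\lim_{\beta\to\infty}Z_K=\sum_xe^{\lambda(x-aK)}\Pp[\0\to\vx xK]\le(K+1)\,\E e^{\lambda(R_K-aK)}. \tag{3.2}
\]
If $p=0$, the limit is zero and the claim follows. If $p>0$, use (2.4) to choose $N$ with $\E R_N<aN$. Since $R_N$ is integrable and bounded above, $\E e^{\lambda(R_N-aN)}$ has right derivative $\E R_N-aN<0$ at $\lambda=0$. Fix $\lambda>0$ for which this expectation equals some $\kappa<1$. By (2.3), for $K=jN$ the right side of (3.2) is at most $(jN+1)\kappa^j$. Taking first $j$ and then $\beta$ large proves the claim.

By the claim and (3.1), $Z_n\le C_1\exp(-2C_2n)$ for some $C_1,C_2>0$. By symmetry we may assume that $x\ge0$, so that $x\ge an$. Markov's inequality gives
\[
\Pp[\T(\0,\vx xn)\le\delta n]\le e^{\beta\delta n}\,\E e^{-\beta\T(\0,\vx xn)}\le e^{\beta\delta n}Z_n,
\]
and we take $\delta=C_2/\beta$. $\Box$

\medskip
{\bf Proofs of Theorems 2 and 6.} For Theorem 2, choose $a$ with $\alpha_p<a<|\tan(\pi/4-\theta)|$. For Theorem 6, take $a=0>\alpha_p$. By (2.1), for large $r$ the vertex $\vx xn$ identified with $(r,\theta)$ satisfies $|x|\ge an$ and $n\ge r/2$. When $a=0$, this holds for all $r\ge2$ and all $\theta$. Lemma 2 now gives (1.3), with $\delta$ and $C_2$ halved. The remaining bounded range of $r$ is covered by enlarging $C_1$. $\Box$

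\section{Inside the percolation cone.}

In this section $p>\pc$, so that $\rho>0$ and $\alpha=\alpha_p>0$.

To show that $R_n\ge\alpha n$ with probability bounded below, we let $h$ be a typical value of the maximum of $R_k-\alpha k$. Since this process has non-negative mean and seldom goes far above $h$, it has a fair chance of being above $-h$ at any given time. We wait until it has gained $h$, and then ask it to lose at most $h$ in the time that remains.

\medskip
{\bf Lemma 3.} {\em For all $n\ge0$, $\Pp[R_n\ge\alpha n]\ge\rho/24$.}

\medskip
{\bf Proof.} We may assume that $n\ge1$ and $p<1$, so that $\alpha\le\E R_1<1$. Put
\[
Y_k=R_k-\alpha k,\qquad M=\max_{0\le k\le n}Y_k.
\]
By (2.4), $\E Y_k\ge0$. Since $0\le M\le n$ and each $R_k$ is an integer, $M$ takes finitely many values. Let $h$ be the largest of them with $\Pp[M\ge h]\ge1/4$. Then
\[
\Pp[M>h]<1/4\le\Pp[M\ge h].
\]
As $\Pp[Y_1=1-\alpha]=p\ge1/2$, we have $h\ge1-\alpha>0$. In particular, $Y_{k+1}\le Y_k+h$ for all $k$.

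We first bound $D=\E(M-h)^+$. Let $\tau$ be the first $k\le n$ with $Y_k>h$, or $\tau=n$ if there is none. The event $\{M>h\}$ is determined by the edges below level $\tau$, and on it $Y_\tau\le2h$. By the upper bound in (2.3), on this event
\[
M\le2h+\hat M,\qquad\mbox{where }\hat M=\max_{0\le k\le n}(\hat R_k-\alpha k).
\]
Here $\hat M$ is independent of $\{M>h\}$ and has the law of $M$. Since $\E M\le h+D$,
\[
D\le\Pp[M>h]\,(h+\E M)\le(2h+D)/4,\qquad\mbox{so}\qquad D\le2h/3.
\]

Next, for every $k\le n$,
\[
Y_k\le-h+2h\,{\bf 1}_{\{Y_k\ge-h\}}+(M-h)^+.
\]
Taking expectations gives $0\le-h+2h\,\Pp[Y_k\ge-h]+2h/3$, that is, $\Pp[Y_k\ge-h]\ge1/6$. By (2.2),
\[
\Pp[R_k^0\ge\alpha k-h]\ge\rho/6\qquad\mbox{for }0\le k\le n. \tag{4.1}
\]

Finally, restart at the first level $\tau'\le n$ with $Y_{\tau'}\ge h$, taking $\tau'=n$ if there is none. Such a level exists with probability at least $1/4$. Given the edges below level $\tau'$, (4.1) shows that
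\[
\hat R^0_{n-\tau'}\ge\alpha(n-\tau')-h
\]
with probability at least $\rho/6$. When both events occur, the lower bound in (2.3) gives
\[
R_n\ge(\alpha\tau'+h)+\alpha(n-\tau')-h=\alpha n.\qquad\Box
\]

In the next lemma, the extra $2$ allows for the rounding in (2.1).

\medskip
{\bf Lemma 4.} {\em There is $c=c(p)>0$ such that $\Pp[\0\to\vx xn]\ge c$ whenever $|x|\le\min\{n,\alpha n+2\}$.}

\medskip
{\bf Proof.} Suppose first that $|x|\le\alpha n$. Consider the increasing events
\[
A=\{R_n^0\ge x\},\qquad B=\{\vx y0\to\vx xn\mbox{ for some }y\ge0\}.
\]
The reflection $\vx yk\mapsto\vx{y-x}{n-k}$ shows that $\Pp[B]=\Pp[R_n^0\ge-x]$. By Lemma 3 and (2.2), both events have probability at least $\rho^2/24$. On $A\cap B$ the two open paths share a vertex, and so $\0\to\vx xn$. The Harris inequality gives $\Pp[\0\to\vx xn]\ge(\rho^2/24)^2$.

In the remaining case $\alpha<1$, and by symmetry we may assume that $x>0$. Let $J=\lceil2/(1-\alpha)\rceil$ and $j=\min\{x,J\}$. Then $0\le x-j\le\alpha(n-j)$, so the first case applies to $\vx{x-j}{n-j}$. Opening the $j$ edges from there to $\vx xn$ costs a factor of at least $p^J$. $\Box$

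\medskip
Let $\sigma(v)$ be the smallest number of closed edges on a NE path from $\0$ to $v$.

\medskip
{\bf Lemma 5.} {\em If $v=\vx xn$ is as in Lemma 4, then $\Pp[\sigma(v)\ge k]\le(1-c)^k$ for all $k\ge1$.}

\medskip
{\bf Proof.} We work in the rectangle with opposite corners $\0$ and $v$. Let $D_j$ be the set of its edges that lead by a NE step from a vertex with $\sigma=j-1$ to a vertex with $\sigma=j$. These sets are disjoint. They consist of closed edges, because $\sigma$ cannot increase along an open edge. Along any edge $\sigma$ increases by at most $1$, so if $\sigma(v)\ge k$, then every NE path from $\0$ to $v$ uses an edge of each of $D_1,\dots,D_k$. Each of these sets therefore forces $\{\0\not\to v\}$. The van den Berg--Kesten inequality and Lemma 4 complete the proof. $\Box$

\medskip
{\bf Proof of Theorem 1.} We may assume that $p<1$. By (2.1), Lemma 5 applies to the vertex $v$ identified with $(r,\theta)$. Choose a NE path from $\0$ to $v$ with $\sigma(v)$ closed edges, by a rule that looks only at which edges are open. Given the set of open edges, each closed edge of this path has the law of $t(e)$ conditioned on $t(e)>0$. Since $(t_1+\dots+t_k)^m\le k^{m-1}(t_1^m+\dots+t_k^m)$,
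\[
\E\T(\0,v)^m\le\E[\sigma(v)^m]\;\E[t(e)^m\mid t(e)>0]
\le\frac{\E t(e)^m}{1-p}\sum_{k\ge1}k^m(1-c)^k.
\]
The right side is finite and depends only on $F$ and $m$. $\Box$

\section{Critical phase.}

{\bf Proof of Theorem 4.} Write $t(e)=w(e){\bf 1}_{\{U(e)>p\}}$, where $U(e)$ is uniform on $[0,1]$, $w(e)$ has the law of $t(e)$ conditioned on $t(e)>0$, and all these variables are independent. Put $\bar w=\E w(e)$. Fix $q\in(\pc,1]$, and call $e$ {\em $q$-open} if $U(e)\le q$ and {\em $q$-closed} otherwise.

Among the NE paths from $\0$ to $\vx0{2n}$, choose one with the fewest $q$-closed edges, by a rule that looks only at which edges are $q$-open. By Lemma 5 at parameter $q$, the expected number of its $q$-closed edges is at most $1/c(q)$. Given the set of $q$-open edges, a $q$-closed edge has mean passage time $\bar w$, and a $q$-open edge has mean passage time $(1-p/q)\bar w$. The path has $2n$ edges, so
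\[
\E\T(\0,\vx0{2n})\le\frac{\bar w}{c(q)}+2n(1-p/q)\bar w.
\]
The vertex $\vx0{2n}$ has polar coordinates $(\sqrt2\,n,\pi/4)$. Divide by $\sqrt2\,n$, let $n\to\infty$, and then let $q\downarrow\pc$. $\Box$

\begin{center}
{\bf\large References}
\end{center}
\noindent
van den Berg, J. and Kesten, H. (1985). Inequalities with applications to percolation and reliability. {\em J. Appl. Probab.} {\bf 22}, 556--569.\\
Comets, F. and Vargas, V. (2006). Majorizing multiplicative cascades for directed polymers in random media. {\em ALEA} {\bf 2}, 267--277.\\
Durrett, R. (1984). Oriented percolation in two dimensions. {\em Ann. Probab.} {\bf 12}, 999--1040.\\
Durrett, R. and Liggett, T. (1981). The shape of the limit set in Richardson's growth model. {\em Ann. Probab.} {\bf 9}, 186--193.\\
Hammersley, J. M. (1957). Percolation processes: lower bounds for the critical probability. {\em Ann. Math. Statist.} {\bf 28}, 790--795.\\
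Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. {\em Proc. Cambridge Philos. Soc.} {\bf 56}, 13--20.\\
Hoffmann-J{\o}rgensen, J. (1974). Sums of independent Banach space valued random variables. {\em Studia Math.} {\bf 52}, 159--186.\\
Junge, M. (2019). Critical percolation and $A+B\to2A$ dynamics. arXiv:1906.00988.\\
Kesten, H. (1986). Aspects of first passage percolation. {\em Lecture Notes in Math.} {\bf 1180}, 125--264. Springer, Berlin.\\
Kuczek, T. (1989). The central limit theorem for the right edge of supercritical oriented percolation. {\em Ann. Probab.} {\bf 17}, 1322--1332.\\
Marchand, R. (2002). Strict inequalities for the time constant in first passage percolation. {\em Ann. Appl. Probab.} {\bf 12}, 1001--1038.\\
Martin, J. (2004). Limiting shape for directed percolation models. {\em Ann. Probab.} {\bf 32}, 2908--2937.\\
Spece, M. (2026). On the equivalence of uniform curvature and usefulness in planar first-passage percolation. arXiv:2612.47192.\\
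Yukich, J. E. and Zhang, Y. (2006). Singularity points for first passage percolation. {\em Ann. Probab.} {\bf 34}, 577--592.\\
Zhang, Y. (2009). The time constant vanishes only on the percolation cone in directed first passage percolation. {\em Electron. J. Probab.} {\bf 14}, paper no. 77. arXiv:0802.3519.

\end{document}
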